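\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\CG}{\mathbf{CG}}
\newcommand{\Chart}{\mathbf{Chart}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\der}{\mathrm{der}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Derived intersections from first-order estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

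\begin{abstract}
Spivak proved that smooth manifolds sit inside a simplicial category in which any two submanifolds have an intersection, and in which the formula
$$[A]\smile[B]=[A\cap B]$$
holds in cobordism without a transversality hypothesis. We give a short proof that uses only Taylor's theorem and standard differential topology.

An object of our category is a single section of a vector bundle. Morphisms and homotopies are defined by first-order estimates along its zero set. Homotopy pullbacks can be read off from the definitions, and the invariance of the fundamental class comes down to the invertibility of a $2\times2$ block matrix. We also recover the isomorphism between derived and classical cobordism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To multiply the cobordism classes of two compact submanifolds $A,B\subset M$, one moves $A$ until it is transverse to $B$ and then intersects. Spivak \cite{Spi} showed that the move can be omitted if the intersection is formed in a suitable enlargement of the category of manifolds. His enlargement is built from homotopy sheaves of simplicial $C^\infty$-rings. Here we prove his theorem with a much smaller one.

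An example shows what has to be remembered about an intersection. For $n\geq2$, the curve $y=x^n$ meets the $x$-axis only at the origin. Neither the intersection set nor the tangent lines depend on $n$. Yet after a perturbation the number of intersection points is congruent to $n$ modulo $2$. So we must retain more about the equation $x^n=0$ than its linearization. On the other hand, as in Rouch\'e's theorem, we may add to an equation $s=0$ any term that is small compared with $|s|$.

We turn this into a definition. An object is a section $s$ of a vector bundle. A morphism from $s$ to $t$ is a smooth map $f$ with a linear map $\phi$ such that $t\circ f=\phi s+o(s)$. A homotopy from $f$ to $f'$ is given by a linear map $\lambda$ such that $f'=f+\lambda s+o(s)$. These formulas are modelled on Joyce's morphisms of Kuranishi neighbourhoods \cite{Joy2,Joy3}; see Section \ref{sec:similar}.

\begin{notation}\label{not:basic}
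In a simplicial category, pullbacks, limits and terminal objects are meant in the homotopy sense, so they are detected by the functors $\Map(W,-)$. An \emph{equivalence} is a morphism with an inverse up to homotopy. The category $\Man$ of manifolds and the category $\CG$ of compactly generated Hausdorff spaces are regarded as discrete simplicial categories.

Manifolds are smooth, Hausdorff and second countable. Dimensions and ranks may vary from one component to another, but are bounded. We use tubular neighborhoods, smooth approximation, complements of vector bundles, and the following standard facts (see \cite[Chapters 2--4]{Hir}).
\begin{itemize}
\item[(T)] A smooth section that is transverse to zero at the points of a closed set can be made transverse to zero everywhere, without being changed on that set. A smooth map is smoothly homotopic to one that is transverse to a given smooth map.
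\item[(E)] A continuous map from a closed subset of a manifold to a manifold $T$ extends to a neighborhood, and two extensions are homotopic on a smaller neighborhood. (Embed $T$ in Euclidean space, and use Tietze's theorem and a tubular neighborhood.)
\end{itemize}

For a manifold $T$, let $\Omega(T)$ be the ring of unoriented cobordism classes of compact manifolds with a continuous map to $T$. The sum is disjoint union. The product $\smile$ is the fiber product over $T$ of transverse smooth representatives. This ring need not have a unit if $T$ is not compact.
\end{notation}

\subsection{Results}

The next two definitions restate \cite[Definitions 1.3 and 1.7]{Spi}.

\begin{definition}\label{def:geo}
A simplicial category $\mcC$ is \emph{geometric} if the following hold.
\begin{enumerate}
\item Its mapping spaces are Kan complexes.
\item There is a fully faithful functor $\ii\colon\Man\to\mcC$.
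\item The functor $\ii$ preserves the terminal object and transverse pullbacks.
\item There is a functor $\U\colon\mcC\to\CG$ that preserves every finite limit existing in $\mcC$, and $\U\ii$ is the usual underlying space functor.
\end{enumerate}
We usually omit $\ii$. Words such as ``compact'' and ``proper'' refer to underlying spaces.
\end{definition}

\begin{definition}\label{def:cup}
A simplicial category $\mcC$ \emph{has the general cup product formula in cobordism} if the following hold.
\begin{enumerate}
\item It is geometric.
\item Any two submanifolds $A,B$ of a manifold $M$ have a pullback $A\cap B=A\times_MB$ in $\mcC$.
\item Cobordism extends to an equivalence relation on compact objects, called derived cobordism. For each manifold $T$ the classes over $T$ form a ring $\Omega^{\der}(T)$, and $\ii$ induces an injective ring homomorphism $\ii_*\colon\Omega(T)\to\Omega^{\der}(T)$.
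\item If $A,B\subset M$ are compact submanifolds, then $[A]\smile[B]=[A\cap B]$ in $\Omega^{\der}(M)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
There is a simplicial category $\Chart$ that has the general cup product formula in cobordism. Moreover, in $\Chart$ any two morphisms to a manifold have a pullback, and $\ii_*\colon\Omega(T)\to\Omega^{\der}(T)$ is an isomorphism for every manifold $T$.
\end{theorem}

The first sentence is the main theorem of Spivak's paper \cite[Theorem 1.8]{Spi}. The second contains the refinements that he obtains for his category. The derived cobordism relation we use is also his, defined by proper collared maps to $\RR$ (Definition \ref{def:cob}). No result of \cite{Spi}, or of any other theory of derived manifolds, enters the proof.

\subsection{Structure of the paper}

We work from the top down. Section \ref{sec:axioms} lists four axioms, and Section \ref{sec:main} deduces from them everything asserted in Theorem \ref{thm:main}. Section \ref{sec:constr} defines $\Chart$, and Section \ref{sec:verify} checks the axioms for it. Section \ref{sec:similar} describes earlier work and what we have taken from it.

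\section{The axioms}\label{sec:axioms}

\begin{definition}
A \emph{chart} is a triple $X=(M,E,s)$, where $M$ is a manifold, $E\to M$ is a vector bundle and $s$ is a smooth section. We write $|X|=s^{-1}(0)$. Along $|X|$ the section has an intrinsic derivative $ds\colon TM\to E$.
\end{definition}

\begin{notation}
We write $\xi=o(s)$ at a point $z\in|X|$ if for each $\epsilon>0$ we have $|\xi|\leq\epsilon|s|$ on some neighborhood of $z$. We write $\xi=O(s)$ if this holds for some $\epsilon$. An estimate holds \emph{along} $|X|$ if it holds at each point of $|X|$.

We use two kinds of estimate at $z$:
$$\tau=\phi s+o(s)\qquad\text{and}\qquad f'=f+\lambda s+o(s).$$
In the first, $\tau$ is a section of a bundle $F$, and $\phi\colon E_z\to F_z$ is linear. In the second, $f$ and $f'$ are smooth maps to a manifold $N$ with $f(z)=f'(z)$, and $\lambda\colon E_z\to T_{f(z)}N$ is linear. Both are read in local coordinates and trivializations, with $\phi$ and $\lambda$ constant matrices. The trivializations do not matter, because transition matrices are continuous. The coordinates do not matter, because every smooth map $h$ satisfies Taylor's formula
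\begin{equation}\label{eq:taylor}
h(q)-h(p)=dh_{p_0}(q-p)+o(q-p)\qquad\text{as }p,q\to p_0.
\end{equation}

Give each manifold $P$ a Riemannian metric, the standard one for $\RR$. On an open neighborhood of the diagonal in $P\times P$, put $\delta(p,q)=\exp_p^{-1}(q)\in T_pP$. This vanishes exactly on the diagonal, and in coordinates
\begin{equation}\label{eq:delta}
\delta(p,q)=(q-p)+o(q-p)\qquad\text{as }p,q\to p_0.
\end{equation}
\end{notation}

Let $X=(M,E,s)$ and $Y=(N,F,t)$ be charts. Let $a$ and $b$ be smooth maps to $P$, defined near $|X|$ and $|Y|$ respectively. Let $V\subset M\times N$ be the open set on which $\delta(a(x),b(y))$ is defined. Omitting pullbacks along projections, put
\begin{equation}\label{eq:pullback}
X\times_PY=\bigl(V,\ E\oplus F\oplus a^*TP,\ (s,t,\delta(a,b))\bigr).
\end{equation}
Its zero set is $|X|\times_P|Y|$, and along it the derivative of the section is $(ds,dt,db-da)$.

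\begin{definition}\label{def:axioms}
A simplicial category whose objects are the charts is \emph{good for perturbation} if it satisfies the following axioms.
\begin{enumerate}
\item\label{ax:geo} {\bf Geometric.} It is geometric, with $\ii M=(M,0,0)$ and $\U X=|X|$.

\item\label{ax:pull} {\bf Pullbacks.} A morphism from $(M,E,s)$ to a manifold $P$ is a germ, along the zero set, of a smooth map $M\to P$. The chart \eqref{eq:pullback} is a pullback of $a$ and $b$. The functor $\U$ sends these germs to their restrictions, and the projections of the pullback to those of $|X|\times_P|Y|$.

\item\label{ax:cancel} {\bf Cancellation.} Each of the following operations produces an equivalent chart, by an equivalence that is the identity on zero sets:
\begin{itemize}
\item shrinking $M$ to an open neighborhood of the zero set, or transporting the section along an isomorphism of bundles;
\item replacing $(M,E\oplus K,(s,\kappa))$ by $(M',E|_{M'},s|_{M'})$, when $\kappa$ is transverse to zero and $M'=\kappa^{-1}(0)$.
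\end{itemize}

\item\label{ax:compare} {\bf Comparison.} Suppose given an equivalence from $(M,E,s)$ to $(N,F,t)$, and let $\Gamma\subset M\times N$ be the graph of the underlying homeomorphism. This homeomorphism and its inverse extend to smooth maps $f$ and $g$ near the zero sets, in such a way that the sections
$$\sigma(x,y)=\bigl(s(x),\delta(f(x),y)\bigr),\qquad \tau(x,y)=\bigl(t(y),\delta(g(y),x)\bigr)$$
satisfy $\tau=\Phi\sigma+o(\sigma)$ along $\Gamma$, for some continuous isomorphism $\Phi\colon E\oplus TN\to F\oplus TM$ of bundles over $\Gamma$.
\end{enumerate}
\end{definition}

In Axiom \ref{ax:compare}, both $\sigma$ and $\tau$ have zero set $\Gamma$. The axiom puts two equivalent charts on one ambient manifold, where their equations can be compared directly.

\section{Main results}\label{sec:main}

Fix a category that is good for perturbation, and a manifold $T$. A \emph{chart over $T$} is a chart $X$ with a continuous map $a\colon|X|\to T$. An equivalence is \emph{over $T$} if its underlying homeomorphism commutes with the maps to $T$.

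\subsection{The fundamental class}

Let $X=(M,E,s)$ be a compact chart over $T$. By (E), after shrinking $M$ we may extend $a$ to $M$. A \emph{perturbation} of $s$ is a section $s'$ that is transverse to zero and equals $s$ outside a compact set. Perturbations exist by (T), and their zero sets are compact manifolds. Define
$$e(X)=e(s)=[s'^{-1}(0)\xrightarrow{\ a\ }T]\in\Omega(T).$$

This is independent of the choices. Given two perturbations, join them by a linear homotopy that is stationary near its ends. By (T), make the homotopy transverse to zero, leaving it unchanged near the ends and outside a compact set. Its zero set is then a cobordism over $T$. Next, a perturbation on a smaller neighborhood of $|X|$ extends by $s$ to a perturbation on $M$, so $e(s)$ depends only on the germ of $s$ along $|X|$. By (E), it therefore does not depend on the extension of $a$.

\begin{lemma}\label{lem:rouche}
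Let $M$ be a manifold with a continuous map to $T$.
\begin{enumerate}
\item[(a)] If $s_\theta$, for $0\leq\theta\leq1$, is a smooth family of sections whose zeros all lie in one compact set, then $e(s_0)=e(s_1)$.
\item[(b)] Let $\sigma$ and $\tau$ be sections of two bundles on $M$ with the same compact zero set $Z$. If $\tau=\Phi\sigma+o(\sigma)$ along $Z$ for a continuous bundle isomorphism $\Phi$ over $Z$, then $e(\sigma)=e(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a smooth, compactly supported $\rho\colon M\to[0,1]$ equal to $1$ near the given compact set. The section $x\mapsto s_{\rho(x)}(x)$ has the same perturbations as $s_0$. It also has the same zero set as $s_1$, and the same germ along it.

(b) Choose bundle metrics, and extend $\Phi^{-1}$ to a continuous isomorphism $C$ near $Z$. After shrinking $M$, we have $|C\tau-\sigma|\leq\frac14|\sigma|$ and $|\tau|\leq c|\sigma|$ for a constant $c>0$. Choose a smooth isomorphism $C'$ with $|C'-C|\leq1/(4c)$. Then $|C'\tau-\sigma|\leq\frac12|\sigma|$, so the linear homotopy from $\sigma$ to $C'\tau$ has no zeros outside $Z$. By (a), $e(\sigma)=e(C'\tau)=e(\tau)$.
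\end{proof}

\begin{proposition}\label{prop:inv}
If the compact charts $X$ and $Y$ are equivalent over $T$, then $e(X)=e(Y)$.
\end{proposition}

\begin{proof}
Use the notation of Axiom \ref{ax:compare}. Since the equivalence is over $T$, the graph $\Gamma$ receives the same map to $T$ from $X$ and from $Y$. Shrink $M$ so that $f$ and $a$ are defined on it, and choose a perturbation $s'$ of $s$. The zeros of the sections
$$\bigl((1-\theta)s(x)+\theta s'(x),\ \delta(f(x),y)\bigr),\qquad 0\leq\theta\leq1,$$
lie in the graph of $f$ over a compact set. For $\theta=0$ the section is $\sigma$. For $\theta=1$ it is transverse to zero, and its zero set is the graph of $f$ over $s'^{-1}(0)$. Hence $e(\sigma)=e(X)$ by Lemma \ref{lem:rouche}(a). Symmetrically, $e(\tau)=e(Y)$. Finally, $e(\sigma)=e(\tau)$ by Lemma \ref{lem:rouche}(b).
\end{proof}

\subsection{Derived cobordism}

The following is \cite[Definitions 3.5 and 3.6]{Spi}, written for charts.

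\begin{definition}\label{def:cob}
Let $X_0$ and $X_1$ be compact charts over $T$. A \emph{derived cobordism} between them is a chart $W$ over $T$ with a proper morphism $p\colon W\to\RR$, such that for $i=0,1$:
\begin{itemize}
\item the fiber $W_i=W\times_\RR\{i\}$ is equivalent to $X_i$ over $T$;
\item for some $\epsilon>0$, the restriction of $W$ to the open set $|p-i|<\epsilon$ is equivalent to $W_i\times(-\epsilon,\epsilon)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:cob}
Compact charts $X$ and $Y$ over $T$ are derived cobordant if and only if $e(X)=e(Y)$.
\end{theorem}

\begin{proof}
Let $W=(L,G,u)$ be a derived cobordism. Shrink $L$ so that $p$ and the map to $T$ are defined on all of it. By \eqref{eq:pullback}, the fiber over $\theta$ is $(L,G\oplus\RR,(u,\theta-p))$. For $0\leq\theta\leq1$ the zeros of these sections lie in the compact set $|W|\cap p^{-1}[0,1]$. Lemma \ref{lem:rouche}(a) and Proposition \ref{prop:inv} give $e(X)=e(Y)$.

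Conversely, suppose that $X=(M,E,s)$ and $Y=(N,F,t)$ have the same class. Choose $E'$ with $E\oplus E'$ trivial. On the total space of $E'$, consider the section $(s,\kappa)$ of $E\oplus E'$, where $\kappa$ is the tautological section. By Axiom \ref{ax:cancel}, this chart is equivalent to $X$. Treating $Y$ in the same way, we may assume that $s$ and $t$ are maps to the same space $\RR^k$.

Extend the maps to $T$ over $M$ and $N$, shrinking these if necessary. Choose perturbations $s'$ and $t'$, with zero sets $A$ and $B$. For a small open ball $D\subset\RR^k$ about $0$, there are tubular neighborhoods $A\times D\subset M$ and $B\times D\subset N$ on which $s'$ and $t'$ are the projections to $D$.

By hypothesis $A$ and $B$ are cobordant over $T$. Attach cylinders to a cobordism between them. We obtain a manifold $Q$ over $T$ with a proper smooth map $q\colon Q\to\RR$. The parts of $Q$ where $q<0.4$ and $q>0.6$ are $A\times(-\infty,0.4)$ and $B\times(0.6,\infty)$, with $q$ the projection and with the maps to $T$ pulled back from $A$ and $B$. Now form
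$$L=\bigl(M\times(-\infty,0.3)\bigr)\ \cup\ \bigl(q^{-1}(0.2,0.8)\times D\bigr)\ \cup\ \bigl(N\times(0.7,\infty)\bigr),$$
gluing along the open sets $A\times D\times(0.2,0.3)$ and $B\times D\times(0.7,0.8)$. The real coordinates and $q$ define a map $p\colon L\to\RR$. Two points with the same value of $p$ lie in a common piece, so $L$ is Hausdorff.

Define $u\colon L\to\RR^k$ as follows. On the first piece, take a smooth convex combination of $s$ and $s'$ that equals $s$ for $p\leq0.1$ and $s'$ for $p\geq0.2$. On the second, take the projection to $D$. On the third, pass likewise from $t'$ for $p\leq0.8$ to $t$ for $p\geq0.9$. Put $W=(L,\RR^k,u)$.

The maps to $T$ on the three pieces agree where they overlap in $|W|$. The map $p$ is proper on $|W|$, because $q$ is proper and the zeros in the outer pieces lie over compact subsets of $M$ and $N$. Near $p=0$ and $p=1$, the chart $W$ is the product of an interval with $X$ and $Y$ respectively. By Axiom \ref{ax:cancel}, its fibers there are equivalent to $X$ and $Y$. So $W$ is a derived cobordism.
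\end{proof}

\begin{lemma}\label{lem:mult}
Let $a\colon X\to T$ and $b\colon Y\to T$ be morphisms, with $X$ and $Y$ compact. Then $e(X\times_TY)=e(X)\smile e(Y)$.
\end{lemma}

\begin{proof}
Shrink $M$ and $N$ so that $a$ and $b$ are defined on them. Choose perturbations $s'$ and $t'$, with zero sets $A$ and $B$. During the linear homotopy from $(s,t,\delta(a,b))$ to $(s',t',\delta(a,b))$, all zeros lie in a compact subset of $\{a(x)=b(y)\}\subset V$. By Axiom \ref{ax:cancel} with $\kappa=(s',t')$, the final chart is equivalent to the chart $A\times_TB$. Lemma \ref{lem:rouche}(a) and Proposition \ref{prop:inv} therefore give $e(X\times_TY)=e(A\times_TB)$.

By (T), choose a smooth map $H\colon A\times\RR\to T$, stationary near $0$ and $1$, with $H_0=a|_A$ and with $H_1$ transverse to $b|_B$. By Axiom \ref{ax:cancel}, the chart $(A\times\RR)\times_TB$ is a derived cobordism between the charts \eqref{eq:pullback} formed with $H_0$ and with $H_1$. The section of the latter is transverse to zero, and its zero set represents $[A]\smile[B]$. Now apply Theorem \ref{thm:cob}.
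\end{proof}

\begin{corollary}\label{cor:main}
A category that is good for perturbation has the general cup product formula in cobordism. In it, any two morphisms to a manifold have a pullback, and $\ii_*$ is an isomorphism for every $T$.
\end{corollary}

\begin{proof}
Axioms \ref{ax:geo} and \ref{ax:pull} give conditions (1) and (2) of Definition \ref{def:cup}, and the statement about pullbacks. By Theorem \ref{thm:cob}, derived cobordism is an equivalence relation, and $e$ induces an injection $\Omega^{\der}(T)\to\Omega(T)$. For a compact manifold $A$ over $T$ we have $e(\ii A)=[A]$. Hence $\ii_*$ is well defined and is inverse to $e$.

The map $e$ takes disjoint unions to sums. Every derived class has a representative whose map to $T$ comes from a morphism, for instance a manifold with a smooth map. By Lemma \ref{lem:mult}, the pullback over $T$ of such representatives gives a well-defined product on $\Omega^{\der}(T)$, which $e$ carries to $\smile$. Thus $\Omega^{\der}(T)$ is a ring and $\ii_*$ is a ring isomorphism. This proves condition (3). Condition (4) is Lemma \ref{lem:mult} for the inclusions of $A$ and $B$ in $T=M$.
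\end{proof}

\section{The construction of $\Chart$}\label{sec:constr}

\begin{definition}\label{def:mor}
Let $X=(M,E,s)$ and $Y=(N,F,t)$ be charts. A \emph{morphism} $(f,\phi)\colon X\to Y$ consists of a germ along $|X|$ of a smooth map $f\colon M\to N$ taking $|X|$ into $|Y|$, and a continuous bundle map $\phi\colon E|_{|X|}\to F$ covering $f$, such that along $|X|$
\begin{equation}\label{eq:mor}
t\circ f=\phi s+o(s).
\end{equation}
A \emph{homotopy} $\lambda\colon(f,\phi)\Rightarrow(f',\phi')$ is a continuous bundle map $\lambda\colon E|_{|X|}\to TN$ covering $f$, such that along $|X|$
\begin{equation}\label{eq:htpy}
f'=f+\lambda s+o(s),\qquad \phi'=\phi+dt\,\lambda.
\end{equation}
\end{definition}

At $z\in|X|$ we have $s(x)=O(x-z)$, so a term that is $o(s)$ has derivative zero at $z$. Differentiating \eqref{eq:mor} and \eqref{eq:htpy} therefore gives, on $|X|$,
\begin{equation}\label{eq:chain}
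dt\,df=\phi\,ds,\qquad df'=df+\lambda\,ds.
\end{equation}
In other words, $(df,\phi)$ is a map of two-term complexes and $\lambda$ is a chain homotopy.

\begin{proposition}\label{prop:2cat}
Charts, morphisms and homotopies form a strict $2$-category in which all $2$-morphisms are invertible.
\end{proposition}

\begin{proof}
Homotopies are composed by addition, with identity $0$ and inverse $-\lambda$. For a morphism $(g,\psi)\colon Y\to(L,G,u)$, put $(g,\psi)(f,\phi)=(gf,\psi\phi)$. Since $tf=O(s)$, we have
$$ugf=\psi\,tf+o(tf)=\psi\phi s+o(s),$$
so this is a morphism. Composition is associative, with identities $(\id,1)$.

Let $\lambda\colon(f,\phi)\Rightarrow(f',\phi')$ and $\mu\colon(g,\psi)\Rightarrow(g',\psi')$ be homotopies. Define the composite of $\lambda$ with $(g,\psi)$ to be $dg\,\lambda$, and the composite of $\mu$ with $(f,\phi)$ to be $\mu\phi$. These are homotopies, since \eqref{eq:taylor} and \eqref{eq:mor}--\eqref{eq:chain} give
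\begin{align*}
gf'&=gf+dg\,\lambda s+o(s),&\psi\phi'-\psi\phi&=\psi\,dt\,\lambda=du\,dg\,\lambda,\\
g'f&=gf+\mu\phi s+o(s),&\psi'\phi-\psi\phi&=du\,\mu\phi.
\end{align*}
The two operations are additive, unital and associative, and they commute with each other. It remains to check the interchange law $dg\,\lambda+\mu\phi'=\mu\phi+dg'\lambda$. By \eqref{eq:htpy} and \eqref{eq:chain}, both sides equal $dg\,\lambda+\mu\phi+\mu\,dt\,\lambda$.
\end{proof}

\begin{definition}
The simplicial category $\Chart$ has the charts as objects. The space $\Map(X,Y)$ is the nerve of the groupoid of morphisms $X\to Y$ and homotopies between them.
\end{definition}

\begin{example}
The self-intersection of the origin in $\RR$ is the chart $(\RR^0,\RR,0)$. Each morphism from it to $\RR$ has a line of self-homotopies. So $\Chart$ is not discrete, as \cite[Proposition 1.10]{Spi} requires. Over a point this chart has class $0$, whereas $\RR^0$ has nonzero class.
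\end{example}

\section{$\Chart$ is good for perturbation}\label{sec:verify}

\begin{lemma}\label{lem:pull}
$\Chart$ satisfies Axiom \ref{ax:pull}.
\end{lemma}

\begin{proof}
When the target is $(P,0,0)$, the map $\phi$ is zero and \eqref{eq:mor} is vacuous. So a morphism to $P$ is just a germ.

Let $W=(L,G,u)$ be any chart. A morphism from $W$ to the chart \eqref{eq:pullback} consists of a germ $(f,g)$ and a bundle map $(\phi,\psi,\lambda)$ with
$$sf=\phi u+o(u),\qquad tg=\psi u+o(u),\qquad\delta(af,bg)=\lambda u+o(u).$$
By \eqref{eq:delta}, the third condition is equivalent to $bg=af+\lambda u+o(u)$. This forces $af=bg$ on $|W|$, so $(f,g)$ automatically takes a neighborhood of $|W|$ into $V$. Thus the data are exactly a morphism $(f,\phi)\colon W\to X$, a morphism $(g,\psi)\colon W\to Y$, and a homotopy $\lambda\colon af\Rightarrow bg$.

A homotopy between two such morphisms has components $\alpha$ and $\beta$, with values in $TM$ and $TN$. Condition \eqref{eq:htpy} says that $\alpha$ and $\beta$ are homotopies of the morphisms to $X$ and $Y$, and that
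$$\lambda'+da\,\alpha=db\,\beta+\lambda.$$
This is the standard description of the homotopy pullback of groupoids. Hence we have an isomorphism
$$\Map(W,X\times_PY)\cong\Map(W,X)\times^h_{\Map(W,P)}\Map(W,Y).$$
It is induced by the two projections, together with the homotopy given by projection onto the summand $a^*TP$.
\end{proof}

\begin{lemma}\label{lem:cancel}
$\Chart$ satisfies Axiom \ref{ax:cancel}.
\end{lemma}

\begin{proof}
Shrinking and transport of the section are visibly isomorphisms. For the remaining operation, let $j$ be the morphism given by the inclusions $M'\subset M$ and $E\subset E\oplus K$. Let $r$ be the projection of a tubular neighborhood of $M'$. Along $M'$, the map $d\kappa\colon\ker dr\to K$ is invertible; let $\nu\colon K\to TM$ be its inverse.

In coordinates in which $r$ is a linear projection, \eqref{eq:taylor} gives $\kappa(x)=d\kappa(x-r(x))+o(x-r(x))$. Solving for $x-r(x)$ and applying \eqref{eq:taylor} to $s$, we obtain
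$$x=r(x)+\nu\kappa+o(\kappa),\qquad s(r(x))=s(x)-ds\,\nu\kappa+o(\kappa)$$
along the zero set of $(s,\kappa)$. The second estimate says that $R=(r,(1,-ds\,\nu))$ is a morphism, and clearly $Rj=\id$. The first estimate, together with
$$\begin{pmatrix}1&0\\0&1\end{pmatrix}=\begin{pmatrix}1&-ds\,\nu\\0&0\end{pmatrix}+\begin{pmatrix}ds\\d\kappa\end{pmatrix}\begin{pmatrix}0&\nu\end{pmatrix},$$
says that $(0,\nu)$ is a homotopy $jR\Rightarrow\id$.
\end{proof}

\begin{lemma}\label{lem:compare}
$\Chart$ satisfies Axiom \ref{ax:compare}.
\end{lemma}

\begin{proof}
Let $(f,\phi)$ be the equivalence and $(g,\psi)$ an inverse, with homotopies $\lambda\colon(gf,\psi\phi)\Rightarrow\id$ and $\mu\colon(fg,\phi\psi)\Rightarrow\id$. Work in coordinates at a point of $\Gamma$, and put $v=y-f(x)$. By \eqref{eq:delta}, $\sigma=(s,v)+o(\sigma)$. By \eqref{eq:taylor}, \eqref{eq:mor} and \eqref{eq:htpy},
\begin{align*}
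t(y)&=t(f(x))+dt\,v+o(v)=\phi s+dt\,v+o(\sigma),\\
x-g(y)&=x-gf(x)-dg\,v+o(v)=\lambda s-dg\,v+o(\sigma).
\end{align*}
Using \eqref{eq:delta} again, we get $\tau=\Phi\sigma+o(\sigma)$, where $\Phi$ is the first of the continuous bundle maps
$$\Phi=\begin{pmatrix}\phi&dt\\\lambda&-dg\end{pmatrix},\qquad\Psi=\begin{pmatrix}\psi&ds\\\mu&-df\end{pmatrix}.$$
By \eqref{eq:htpy} and \eqref{eq:chain},
$$\Psi\Phi=\begin{pmatrix}\psi\phi+ds\,\lambda&\psi\,dt-ds\,dg\\\mu\phi-df\,\lambda&\mu\,dt+df\,dg\end{pmatrix}=\begin{pmatrix}1&0\\ *&1\end{pmatrix}.$$
Exchanging the roles of the two charts shows that $\Phi\Psi$ has the same form. So $\Phi$ is invertible.
\end{proof}

\begin{lemma}\label{lem:geo}
$\Chart$ satisfies Axiom \ref{ax:geo}.
\end{lemma}

\begin{proof}
The nerve of a groupoid is a Kan complex. A morphism from $\ii M$ to $(N,F,t)$ is a smooth map $M\to N$ with image in the zero set, and the only homotopies between such morphisms are identities. So $\ii$ is fully faithful. Each space $\Map(X,\RR^0)$ is a point.

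If $a\colon A\to P$ and $b\colon B\to P$ are transverse, then $\delta(a,b)$ is transverse to zero. The natural map from the classical fiber product to the chart \eqref{eq:pullback} is then the equivalence $j$ of Lemma \ref{lem:cancel}, with $E=0$. So $\ii$ preserves transverse pullbacks.

Zero sets are locally compact and Hausdorff, and homotopic morphisms agree on them. Hence $\U$ is a functor to $\CG$. It remains to show that it preserves finite limits.

Let $X$ be a limit of a finite diagram with vertices $X_j=(M_j,E_j,s_j)$ and edges $(f_\alpha,\phi_\alpha)\colon X_j\to X_k$. Let $S\subset\prod M_j$ be the limit of the spaces $|X_j|$. Since $\Map(\RR^0,Y)$ is the discrete set $|Y|$ for every $Y$, the map $|X|\to S$ is a continuous bijection. As $S$ is metrizable, it suffices to show that each convergent sequence $z_n\to z$ in $S$ has a subsequence whose preimages converge to the preimage of $z$.

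Choose product coordinates on $\prod M_j$ with $z=0$. The functions $s_j(x_j)$ and $x_k-f_\alpha(x_j)$ are the components of a smooth map $h$ on a small closed ball about $0$, and $h$ vanishes on $S$. Passing to a subsequence, assume that $z_n$ lies in this ball and $|z_n|\leq4^{-n^2}$ for all $n\geq1$. Choose smooth functions $\beta,\gamma\colon\RR\to[0,1]$ supported in $(\frac34,\frac54)$, such that $\beta=1$ near $1$, $\gamma(1)=0$, and $\gamma=1$ wherever $0<\beta<1$. Put
$$c(\theta)=\sum_{n\geq1}\beta(2^n\theta)z_n,\qquad u(\theta)=\sum_{n\geq1}2^{-n^2}\gamma(2^n\theta).$$
Both series converge uniformly with all derivatives, and terms with different indices have disjoint supports. If $0<\beta(2^n\theta)<1$ for some $n$, then $|c(\theta)|\leq4^{-n^2}=u(\theta)^2$. Otherwise $c(\theta)$ is $0$ or some $z_n$, so $h(c(\theta))=0$. Since $h$ is Lipschitz and $h(0)=0$, we get $|h\circ c|\leq Cu^2$ for a constant $C$. Thus $h\circ c=o(u)$ along the zero set of the chart $W=(\RR,\RR,u)$.

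This estimate says that each $(c_j,0)$ is a morphism $W\to X_j$, and that $0$ is a homotopy $(f_\alpha,\phi_\alpha)(c_j,0)\Rightarrow(c_k,0)$. Any homotopy in the diagram becomes $0$ when composed with $(c_j,0)$, so every coherence condition reads $0=0$. We therefore have a cone on the diagram, and hence a morphism $W\to X$. The underlying continuous map sends the points $2^{-n}$ and $0$ of $|W|$ to the preimages of $z_n$ and $z$. This gives the required convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:pull}--\ref{lem:geo}, $\Chart$ is good for perturbation. Apply Corollary \ref{cor:main}.
\end{proof}

\section{Relationship to earlier work}\label{sec:similar}

\subsection{Spivak's derived manifolds}

The theorem and the definition of derived cobordism come from \cite{Spi}. So does the plan of perturbing a defining section, which Spivak attributes to Kontsevich. His objects are defined locally, so before perturbing he must prove an imbedding theorem and construct a normal bundle with a defining section, using cotangent complexes. Our objects come with a global section. The remaining issue is independence of that section, and Lemma \ref{lem:compare} settles it.

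The main theorem of \cite{Spi} asserts existence and not uniqueness (see \cite[Remark 1.9]{Spi}). We do not claim that $\Chart$ is equivalent to Spivak's category; our mapping spaces have no homotopy above degree $1$. Nor do we assert the auxiliary axioms of \cite[Definition 2.1]{Spi}, such as gluing along open subobjects. They are sufficient for the theorem, but are not part of it.

\subsection{D-manifolds and Kuranishi neighbourhoods}

The closest earlier work is Joyce's. He showed that a $2$-category is enough for this kind of intersection theory, and that the bordism groups of his d-manifolds are the classical ones; see the survey \cite{Joy1}. Definition \ref{def:mor} is a variant of his $1$- and $2$-morphisms of standard model d-manifolds and of Kuranishi neighbourhoods \cite{Joy1,Joy2,Joy3}. He uses smooth coefficients, and works modulo the ideals denoted $O(s)$ and $O(s^2)$. We keep only continuous coefficients on the zero set, and replace ideals by inequalities. Charts like \eqref{eq:pullback} and the cancellation of transverse equations are also familiar from his theory. Its bordism theorem is proved for objects defined by sheaves on $C^\infty$-schemes, and goes through an embedding into Euclidean space and a global presentation.

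What we add is that single charts and estimates already suffice for all of Definition \ref{def:cup}, together with the direct proof of invariance on $M\times N$.

\subsection{Other models}

Borisov and Noel \cite{BN} replace Spivak's sheaves by simplicial $C^\infty$-rings, and obtain the cobordism statement by comparison with his theory. Borisov \cite{Bor} relates their model to d-manifolds. Behrend, Liao and Xu \cite{BLX} use bundles of curved $L_\infty[1]$-algebras and form derived intersections with short geodesics, as we do in \eqref{eq:pullback}; see also \cite{Car}. Macpherson \cite{Mac}, Carchedi and Steffens \cite{CS}, and Pardon \cite{Par} describe derived manifolds by universal properties. These theories are designed to do much more than Theorem \ref{thm:main}, and they rest on model categories, localizations or $\infty$-categorical constructions that we do not need.

\subsection{Other sources}

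The class $e$ is the classical localized Euler class, and Lemma \ref{lem:rouche}(b) is the Rouch\'e argument of degree theory. For global Kuranishi charts \cite{AMS}, equivalence is generated by explicit moves such as stabilization, under which the invariance of virtual classes is well known. In those terms, Lemma \ref{lem:compare} says that an arbitrary equivalence in $\Chart$ reduces to one stabilization on each side and a negligible error. Its linear algebra is the usual way of turning a homotopy equivalence of two-term complexes into an isomorphism of direct sums. The curve in Lemma \ref{lem:geo} is a variant of the special curve lemma of Kriegl and Michor \cite[Section 2]{KM}.

\end{document}
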